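# Coarsening arbitrary polyhedral complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reading characterized the coarsenings of a finite, pure, full-dimensional, locally strongly connected polyhedral complex by a condition at the faces of codimension two. We remove all four hypotheses and characterize the coarsenings of every locally finite complex. One further local condition is needed, at what we call hinges, and we show that it cannot be omitted. This determines exactly the pure supports on which the codimension-two test suffices. We deduce a necessary and sufficient condition for a polyhedral set to have a coarsest polyhedral structure, and we derive that condition from the Hodge index theorem. It therefore holds for all Lorentzian fans and for tropicalizations with irreducible initial degenerations.

## 1. Introduction

### 1.1. Setting

Let $\Omega\subseteq\mathbb R^n$ be open and convex. A *polyhedron in $\Omega$* is a nonempty convex set, closed in $\Omega$, that agrees near each of its points with an ordinary polyhedron. Faces are always nonempty.

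A *complex* $\mathcal C$ is a family of such polyhedra that is locally finite in $\Omega$ and closed under taking faces, and in which any two members are disjoint or meet in a common face. Its *support* $X$ is the union of its faces. A *finite complex* has $\Omega=\mathbb R^n$ and consists of finitely many ordinary polyhedra. A complex $\mathcal C'$ *coarsens* $\mathcal C$ if it has the same support and each of its faces is a union of faces of $\mathcal C$.

The maximal faces of $\mathcal C$ are its *cells*. They may have different dimensions. A *wall* is a facet of a cell, and a *ridge* is a codimension-two face of a cell.

Write $\operatorname{lin}F$ for the direction space of a face $F$, and $T_x$ for the tangent cone at $x$. For a face $P\supseteq F$, let $P_F$ be the image of $T_xP$ in $\mathbb R^n/\operatorname{lin}F$, where $x\in\operatorname{relint}F$. These pointed cones form a finite fan $\mathcal C_F$, whose support we denote by $X_F$.

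A wall $W$ is *flat* if $X_W$ is a line. Equivalently, $W$ lies in exactly two cells, and they have the same affine hull. A coarsening $\mathcal C'$ *erases* $W$ if $W$ is a common facet of two cells of $\mathcal C$ that lie in one cell of $\mathcal C'$. Erased walls are flat, and they determine $\mathcal C'$ (Lemma 2.2). The problem is to decide which sets of flat walls arise in this way.

We regard a set $E$ of flat walls as a graph on the cells, and write $E_F$ for the subgraph induced on the cells containing $F$. We say that $E$ is *valid at $F$* if $\{W_F: F\subseteq W\in E\}$ is the set of walls erased by a coarsening of $\mathcal C_F$. It has the *ridge property* if it is valid at every ridge.

If $\mathcal C$ is pure, let $\Gamma_F$ be the graph on the cells containing $F$ in which two cells are adjacent when they share a wall. The complex is *locally strongly connected* if every $\Gamma_F$ is connected.

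### 1.2. Previous results

Morton, Pachter, Shiu, Sturmfels and Wienand [10] characterized the coarsenings of the braid fan. To my knowledge, the most general criterion so far is the following.

**Theorem (Reading [11, Theorem 1.1]).** *Let $\mathcal C$ be finite, pure, full-dimensional and locally strongly connected. A set of flat walls is the set erased by a coarsening if and only if it has the ridge property.*

In that setting the flat walls are exactly the edges of Reading's adjacency graph. Reading also proves an oriented matroid version, which we do not treat.

The ridge property is not sufficient in general. Consider the three cubes
$$[0,1]^2\times[-1,0],\qquad [0,1]^2\times[0,1],\qquad [-1,0]^2\times[0,1].$$
Erasing the wall between the first two is valid at every ridge, but the merged box meets the third cube in half of an edge.

A *coarsest structure* on $X$ is a finite complex that coarsens every finite complex with support $X$. Tropical varieties need not have one [13, Example 5.2]. They do when the variety is hübsch [4]. Hampe [5, §2.4] studies coarse structures algorithmically, by merging cells across two-valent walls. The question of their existence is listed among the open questions in [2, §7]. Reading's theorem does not apply to proper tropical varieties, since they are not full-dimensional.

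### 1.3. New results

Let $F$ be a face and $\ell$ a line through the origin of $\mathbb R^n/\operatorname{lin}F$. A set $S$ is *$\ell$-invariant* if $S+\ell=S$.

**Definition.** The pair $(F,\ell)$ is a *hinge* if $X_F\setminus\ell$ is disconnected and has an $\ell$-invariant component. Such a component is a *leaf*. A wall $W\supseteq F$ is *transverse* to $\ell$ if $\ell\not\subseteq\operatorname{span}W_F$.

If $F$ has codimension two in a cell $P$, then $P_F$ is a planar sector. The component of $P$ in $E_F$ is then a path or a cycle of consecutive sectors in one plane.

**Theorem 1 (main theorem).** *Let $\mathcal C$ be any complex and $E$ a set of flat walls. The following are equivalent.*

1. *$E$ is the set of walls erased by a coarsening of $\mathcal C$.*
2. *$E$ is valid at every ridge and at every face that carries a hinge.*
3. *$E$ satisfies the following two conditions.*
   - **(R)** *At every ridge $F$, each component of $E_F$ that is a path of planar sectors has total angle at most $\pi$.*
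   - **(H)** *Let $\Lambda$ be a leaf of a hinge $(F,\ell)$. If $E$ contains every transverse wall $W\supseteq F$ with $W_F\cap\Lambda\ne\emptyset$, then $X_F$ is $\ell$-invariant and $E$ contains every transverse wall $W\supseteq F$.*

**Corollary 2.** *Let $\mathcal C$ be pure, of any dimension and not necessarily finite. If $\Gamma_F$ is connected for every face of codimension at least three, then the ridge property characterizes the coarsenings of $\mathcal C$.*

This contains Reading's theorem. It also covers all locally finite hyperplane arrangements, including the arrangement of any finitely generated Coxeter group in the interior of its Tits cone.

The next theorem shows that hinges are exactly the additional obstruction.

**Theorem 3 (sharpness).** *Let $\mathcal C$ be a finite complex with support $X$.*

*(a) For every hinge $(F,\ell)$ there are a finite complex $\mathcal C^*$ with support $X$, a face $\sigma\subseteq F$ of $\mathcal C^*$ with $\dim\sigma=\dim F$, and a set of flat walls of $\mathcal C^*$ that is invalid at $\sigma$ but valid at every face not contained in $\sigma$.*

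*(b) Suppose $\mathcal C$ is pure of dimension $d\ge3$. The ridge property characterizes the coarsenings of every finite complex with support $X$ if and only if both of the following hold.*

- *(i) $\Gamma_F$ is connected for every face $F$ of $\mathcal C$ of positive dimension.*
- *(ii) If $x$ is a vertex with $\Gamma_x$ disconnected, then for no component $K$ of $\Gamma_x$ is the cone $\bigcup_{P\in K}T_xP$ invariant under a line.*

For pure complexes of dimension at most two, the ridge property always suffices, by Corollary 2.

**Theorem 4 (coarsest structures).** *The support $X$ of a finite complex has a coarsest structure if and only if $X_F$ is $\ell$-invariant for every hinge $(F,\ell)$. In that case the coarsest structure is obtained by erasing all flat walls.*

Say that a set $Y$ has the *Hodge index property* if it is the support of a pure two-dimensional pointed fan, with ray generators $u_1,\dots,u_m$, that admits a real symmetric matrix $B=(b_{ij})$ with the following properties.

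- **(B1)** For $i\neq j$, we have $b_{ij}>0$ if $u_i,u_j$ span a cone of the fan, and $b_{ij}=0$ otherwise.
- **(B2)** $\sum_j b_{ij}u_j=0$ for every $i$.
- **(B3)** $B$ has at most one positive eigenvalue.

Conditions (B1) and (B2) say that the fan is balanced with positive weights. The matrix $-B$ is the tropical Laplacian of Babaee and Huh [1].

**Theorem 5.** *Let $\mathcal C$ be finite and pure. Suppose that $X_F$ has the Hodge index property at every ridge, and that $\Gamma_F$ is connected at every face of codimension at least three. Then $X$ has a coarsest structure.*

**Corollary 6.**

*(a) The support of every Lorentzian fan, in the sense of Ross [12], has a coarsest structure.*

*(b) Let $Z$ be an irreducible subvariety of a torus over an algebraically closed valued field, and let $\mathcal C$ be a finite rational complex with support $\operatorname{trop}Z$. Suppose each face of codimension at least two has a relative interior point $w$ with $\operatorname{in}_wZ$ irreducible. Then $\operatorname{trop}Z$ has a coarsest structure. In particular, this holds for every irreducible surface when the valuation is trivial.*

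*(c) Let $Z$ be an irreducible schön variety that is not preserved by a nontrivial subtorus. Suppose that in some schön compactification all strata of dimension at least two are connected. Then $Z$ is hübsch.*

The terms in (c) are recalled in Section 7. The proofs of results 1–5 use only elementary convex geometry and linear algebra, and do not rely on Reading's theorem.

## 2. Preliminaries

Each point of $X$ lies in the relative interior of a unique face, its *carrier*. We use the following fact repeatedly.

> $(\ast)$ The relative interior of a cell $P$ meets no other cell, and near each of its points $X$ coincides with $\operatorname{aff}P$. Such points are dense in $X$.

The same holds for the cones $P_F$ in $X_F$. In particular, if an $\ell$-invariant subset of $X_F$ meets $\operatorname{relint}P_F$, then $\ell\subseteq\operatorname{span}P_F$. Also, the components of $X_F\setminus\ell$ are open in $X_F$ and invariant under positive scaling.

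For a convex set $M$ and $x\in M$, put
$$L_xM=\{v: x\pm\varepsilon v\in M\text{ for some }\varepsilon>0\}.$$
This is the direction space of the smallest face of $M$ containing $x$. For a polyhedron it is also the lineality space of $T_xM$.

**Lemma 2.1.** *Two intersecting polyhedra $M,N$ in $\Omega$ meet in a common face if and only if $L_xM=L_xN$ for all $x\in M\cap N$.*

*Proof.* If $M\cap N$ is a common face, both spaces equal $L_x(M\cap N)$.

Conversely, let $[a,b]\subseteq M$, and suppose that the open segment $(a,b)$ meets $N$. The set $(a,b)\cap N$ is closed in $(a,b)$. It is also open, because $b-a\in L_xM=L_xN$ at each of its points. Hence $[a,b]\subseteq N$. Thus $M\cap N$ is a face of $M$, and by symmetry of $N$. ∎

A *block* of a set $E$ of flat walls is the union of the cells in one component of the graph $E$. By $(\ast)$, a block contains no other cells.

**Lemma 2.2.** *Let $\mathcal C'$ coarsen $\mathcal C$, and let $E$ be the set of erased walls. These walls are flat, and the blocks of $E$ are the cells of $\mathcal C'$. If a block $M$ contains a face $F$ of $\mathcal C$, then the cells of $M$ containing $F$ form one component of $E_F$.*

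*Proof.* Let $M$ be a cell of $\mathcal C'$. The faces of $\mathcal C$ inside $M$ form a complex with convex support, so this complex is pure of dimension $\dim M$. Near each point of $\operatorname{relint}M$, the set $X$ coincides with $\operatorname{aff}M$. Hence the top-dimensional faces inside $M$ are cells of $\mathcal C$, and a common facet of two of them is flat. By $(\ast)$, every cell of $\mathcal C$ occurs in this way for exactly one $M$.

A generic segment between two cells of $M$ avoids all faces of codimension at least two in $M$, so it gives a path in $E$. If both cells contain $F$, choose the segment near a point of $\operatorname{relint}F$. It then gives a path in $E_F$. ∎

**Lemma 2.3.** *Let $\mathcal C$ be pure of dimension $d$, and let $x\in\operatorname{relint}F$.*

*(a) If $K$ is a component of $\Gamma_F$ and $S$ is a linear subspace with $\dim S\le d-2$, then $\bigl(\bigcup_{P\in K}T_xP\bigr)\setminus S$ is connected.*

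*(b) Suppose $\Gamma_G$ is connected for all $G\supsetneq F$. If $P,Q$ lie in different components of $\Gamma_F$, then $P_F\cap Q_F=\{0\}$.*

*Proof.* (a) Each $T_xP\setminus S$ is connected, and the tangent cone of a wall is not contained in $S$.

(b) Otherwise $G=P\cap Q$ strictly contains $F$, and $P,Q$ are joined in $\Gamma_G\subseteq\Gamma_F$. ∎

## 3. Convexity of blocks

The next proposition is a local-to-global statement of Tietze–Nakajima type (see [7]). It replaces the use of hyperplane arrangements and braid moves in [11].

**Proposition 3.1.** *If $E$ satisfies (R), then every block $M$ is a polyhedron in $\Omega$, and every common facet of two cells of $M$ belongs to $E$.*

*Proof.* The cells of $M$ have a common affine hull $A$, say of dimension $d$. We may assume $d\ge1$. Let $\mathcal K$ be the complex formed by these cells and their faces. By local finiteness, $\mathcal K$ is countable and $M$ is closed in $\Omega$.

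Let $D$ be the union of the relative interiors of the following faces:

- the cells of $M$;
- the walls in $E$ that join cells of $M$;
- the $(d-2)$-faces $F$ for which $E_F$ has a cycle consisting of cells of $M$.

The sectors of a cycle fill a plane. Hence $D$ is open in $A$. It is also connected and dense in $M$.

Choose $p$ in the relative interior of a cell of $M$, outside the affine hulls of all faces of $\mathcal K$ of dimension less than $d$. Let $Z$ be the union of the flats $\operatorname{aff}(G\cup\{p\})$ over all $G\in\mathcal K$ with $\dim G\le d-3$. This is a countable union of flats of codimension at least two in $A$. Within any open ball of $A$, two points outside $Z$ are joined, avoiding $Z$, by two segments through a generic third point. Hence $D\setminus Z$ is connected and dense in $D$.

We claim that
$$[p,y]\subseteq D\qquad\text{for all }y\in D\setminus Z. \tag{1}$$
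The set of $y\in D\setminus Z$ with this property is nonempty and relatively open. It remains to show that it is relatively closed.

Let $y_k\to y\in D\setminus Z$ with $[p,y_k]\subseteq D$. Since $[p,y]\subseteq\Omega$, we have $[p,y]\subseteq M$. Suppose that some $z\in(p,y)$ is not in $D$, and let $F\in\mathcal K$ be its carrier. Then $\operatorname{relint}F$ is disjoint from $D$. Since $y\notin Z$, the dimension of $F$ is $d-1$ or $d-2$.

If $\dim F=d-1$, then $[p,y]$ crosses $\operatorname{aff}F$ transversally at $z$. So $[p,y_k]$ meets $\operatorname{relint}F$ for large $k$, a contradiction.

If $\dim F=d-2$, take an open ball $O$ about $z$ that meets only faces containing $F$. Choose $z_-,z_+\in O\cap[p,y]$ on opposite sides of $z$. By the choice of $p$, these points lie in the relative interiors of cells $P_-,P_+$ of $M$. For large $k$, a subsegment of $[p,y_k]$ joins $\operatorname{relint}P_-$ to $\operatorname{relint}P_+$ inside $O\cap D$. It avoids $\operatorname{relint}F$, so it gives a path from $P_-$ to $P_+$ in $E_F$.

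The sectors $(P_-)_F$ and $(P_+)_F$ contain opposite rays in their interiors. Their component therefore has total angle greater than $\pi$, and by (R) it is a cycle. Then $z\in D$, again a contradiction. This proves (1).

The admissible points $p$ are dense in $M$, and for each $p$ the points $y$ in (1) are dense in $M$. Taking limits shows that $M$ is convex. Near each of its points, $M$ is a translate of a convex finite union of polyhedral cones, so $M$ is a polyhedron in $\Omega$.

Finally, let $W$ be a common facet of two cells of $M$. Choose $p$ and $y$ as above, on opposite sides of $W$ and close to a point of $\operatorname{relint}W$. By (1), $\operatorname{relint}W$ meets $D$. Hence $W\in E$. ∎

For a block $M$ containing a face $F$, let $M_F$ be the union of the cones $P_F$ over the cells $P\supseteq F$ of $M$. We call it a *block cone* at $F$. It is the image of $T_xM$ for $x\in\operatorname{relint}F$.

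**Lemma 3.2.** *Assume (R). Consider the walls $W\supseteq F$ that are facets of cells of $M$ and do not belong to $E$. Each such $W_F$ is a full-dimensional subset of a facet of the convex cone $M_F$, and every facet of $M_F$ is a union of such cones.*

*Proof.* The cones $P_F$ are the maximal cones of a fan subdividing $M_F$. In a subdivision of a convex cone, the facets of that cone are subdivided by exactly those codimension-one cones that lie in only one maximal cone. By Proposition 3.1, these are the cones $W_F$ in the statement. ∎

We will also use that a polyhedral cone is $\ell$-invariant if and only if $\ell$ lies in its span and in the span of each of its facets.

## 4. Proof of the main theorem

**(1) ⇒ (3).** By Lemma 2.2, the union of a path component of sectors in $E_F$ is a convex cone $M_F$. If its angle exceeded $\pi$, it would be a plane. Then all walls between consecutive sectors would be erased, and the component would be a cycle. This proves (R).

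Now assume the hypothesis of (H). By $(\ast)$, the leaf $\Lambda$ contains a point $y\in\operatorname{relint}P_F$ for some cell $P$. Let $M$ be the block of $P$. Then $y+\ell\subseteq\Lambda$ and $\ell\subseteq\operatorname{span}M_F$.

If the line $y+\ell$ left $M_F$, it would meet a facet whose span does not contain $\ell$. By Lemma 3.2, $\Lambda$ would then meet $W_F$ for a transverse wall $W\notin E$, contrary to hypothesis. So $M_F$ contains $y+\ell$ and is $\ell$-invariant.

By Lemma 2.1, all block cones at $F$ have the same lineality space. So they are all $\ell$-invariant, and hence so is $X_F$. By Lemma 3.2, no wall outside $E$ is transverse. This proves (H).

**(3) ⇒ (1).** The blocks are polyhedra by Proposition 3.1. We prove the following statement by downward induction on $\dim F$:
$$\text{all block cones at }F\text{ have the same lineality space.}\tag{2}$$

Assume (2) for all faces strictly containing $F$. Let $M_F,N_F$ be block cones, and let $0\ne y\in M_F\cap N_F$. Take $x\in\operatorname{relint}F$ and a lift $\tilde y$ of $y$. For small $\varepsilon>0$, the point $x+\varepsilon\tilde y$ lies in $M\cap N$, and its carrier strictly contains $F$. The induction hypothesis therefore gives
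$$L_yM_F=L_yN_F\qquad\text{for all }y\in (M_F\cap N_F)\setminus\{0\}.\tag{3}$$

Suppose (2) fails at $F$. Then there is a line $\ell$ under which some, but not all, block cones at $F$ are invariant. Let $A$ be the union of the invariant ones and $A'$ the union of the others. We make three observations.

*First, $A\cap A'\subseteq\ell$.* Suppose $y\in (M_F\cap N_F)\setminus\ell$ with $M_F$ invariant. The line $y+\ell$ lies in $M_F$ and avoids the origin. Its intersection with $N_F$ is closed, and by (3) it is open in the line. So $N_F$ contains the whole line and is invariant too.

*Second, $A\not\subseteq\ell$.* Otherwise some $M_F$ equals $\ell$, and $F$ is a common facet of two cells of $M$. By Proposition 3.1, $F\in E$. So $F$ is flat and $M$ is the only block containing it, a contradiction.

*Third, $A'\not\subseteq\ell$.* This holds because $\ell\subseteq A$, while $A'\not\subseteq A$ by $(\ast)$.

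Thus $X_F\setminus\ell$ is the disjoint union of the nonempty relatively closed sets $A\setminus\ell$ and $A'\setminus\ell$. Any component $\Lambda$ of $A\setminus\ell$ is $\ell$-invariant. Hence $(F,\ell)$ is a hinge with leaf $\Lambda$.

Let $W\notin E$ be a wall with $W_F\cap\Lambda\neq\emptyset$. It is a facet of a cell in some block $M$. Since $\Lambda\cap A'=\emptyset$, the cone $M_F$ is invariant. By Lemma 3.2, $W$ is not transverse. So the hypothesis of (H) holds.

By (H), $X_F$ is invariant, so $\ell$ lies in the span of every block cone at $F$. Also, every transverse wall lies in $E$, so by Lemma 3.2 the line $\ell$ lies in the span of every facet of every block cone at $F$. All these cones are therefore invariant. This contradiction proves (2).

By (2), $L_xM=L_xN$ whenever $x$ lies in two blocks $M,N$. Moreover, $L_xG=L_xM$ for each face $G\ni x$ of $M$. Lemma 2.1 now shows that the blocks and their faces form a complex. It is locally finite because near any point there are finitely many blocks, each agreeing with a translated polyhedral cone.

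If a face $G$ of a block $M$ contains $x$, then it contains the carrier of $x$, since that carrier lies in $M$ and has $x$ in its relative interior. So this complex coarsens $\mathcal C$. By Proposition 3.1 it erases exactly $E$.

**(1) ⇒ (2).** Take the tangent cones of the coarsening at a point of $\operatorname{relint}F$, modulo $\operatorname{lin}F$. They form the required coarsening of $\mathcal C_F$. This works for every face $F$.

**(2) ⇒ (3).** Conditions (R) and (H) at $F$ are the same as those for $\mathcal C_F$ at its zero face. Apply (1) ⇒ (3) to $\mathcal C_F$. ∎

*Proof of Corollary 2.* A leaf contains an open half-plane, so hinges occur only in codimension at least two. If $F$ has codimension at least three, then the preimage in $\mathbb R^n$ of any line $\ell$ has dimension at most $\dim\mathcal C-2$. By Lemma 2.3(a), $X_F\setminus\ell$ is connected. So hinges occur only at ridges, and Theorem 1 applies. ∎

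## 5. Sharpness

We first show that a complex can be prescribed freely near a point. The method is the standard extension of a subdivision by coning.

**Lemma 5.1.** *Let $X\ni0$ be the support of a finite complex $\mathcal C$. Let $Q$ be a polytope with $0$ in its interior, so small that $X\cap2Q=T_0X\cap2Q$. Then every finite complex $\mathcal I$ with support $X\cap Q$ is a subcomplex of a finite complex with support $X$.*

*Proof.* The faces $\gamma\in\mathcal I$ contained in $\partial Q$ cover $X\cap\partial Q$. Add to $\mathcal I$ their dilates $2\gamma$ and the frusta $\operatorname{conv}(\gamma\cup2\gamma)$. This gives a complex with support $X\cap2Q$.

Choose a finite hyperplane arrangement in which $2Q$, every $2\gamma$, and every face of $\mathcal C$ is a union of faces. Its faces contained in $X\setminus\operatorname{int}2Q$ form a complex $\mathcal O$ with that support, and $\mathcal O$ subdivides each $2\gamma$.

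Extend these subdivisions over the frusta in order of increasing dimension, by coning the already subdivided boundary of each frustum from a relative interior point. This leaves $\mathcal I$ unchanged. The resulting complex agrees with $\mathcal O$ on $X\cap\partial(2Q)$, and their union is the required complex. ∎

*Proof of Theorem 3(a).* Assume $0\in\operatorname{relint}F$. Put $U=\operatorname{lin}F$ and identify $\mathbb R^n/U$ with $U^\perp$, so that $X=U+X_F$ near $0$.

Let $\Lambda$ be a leaf and $A=\Lambda\cup\ell$ its closure. Let $A'$ be the closure of $X_F\setminus A$. Refining $\mathcal C_F$ so that $\ell$ is a union of cones shows that $A$ and $A'$ are finite unions of polyhedral cones. We have $A\cap A'\subseteq\ell$ and $A'\not\subseteq\ell$.

Choose a simplex $\sigma$ spanning $U$ and a polytope $R$ spanning $(U+\ell)^\perp$, each with $0$ in its relative interior. Choose $0\neq a\in\ell$. Put
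$$Q'=\operatorname{conv}(R\cup\{\pm a\}),\qquad Q=\operatorname{conv}(\sigma\cup Q').$$
Take these sets so small that $\sigma\subseteq F$ and Lemma 5.1 applies to $Q$.

Let $\Delta_0$ triangulate $A\cap\partial R$. Since $A$ is $\ell$-invariant, the suspension of $\Delta_0$ with apexes $\pm a$ triangulates $A\cap\partial Q'$. Triangulate $A'\cap\partial Q'$ so that each of $\pm a$ lying in $A'$ is a vertex. Together these give a triangulation $\Delta$ of $X_F\cap\partial Q'$.

The join $\sigma*\Delta$ triangulates $X\cap Q$. Extend it to a complex $\mathcal C^*$ by Lemma 5.1. Every face of $\mathcal C^*$ containing $\sigma$ meets $\operatorname{int}Q$, and so belongs to $\sigma*\Delta$. Let
$$E=\{\sigma*\tau:\ \tau\text{ a maximal simplex of }\Delta_0\}.$$
Each $\sigma*\tau$ is a flat wall between the cells $\sigma*a*\tau$ and $\sigma*(-a)*\tau$. Their union is the polytope $\beta*\tau$, where $\beta=\operatorname{conv}(\sigma\cup\{\pm a\})$ is the bipyramid over $\sigma$. All other blocks are single cells.

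We claim that for $y\notin\sigma$, all blocks $M\ni y$ have the same space $L_yM$. There are two cases.

- Suppose $y\in\operatorname{relint}(\beta*\tau')$ for a nonempty $\tau'\in\Delta_0$. Then the carrier of $y$ contains $\sigma*\tau'$. So every block through $y$ is $\beta*\tau$ for some $\tau\supseteq\tau'$, and $L_yM=\operatorname{lin}(\beta*\tau')$.
- Otherwise, the smallest face of $M$ containing $y$ is either a face of $\mathcal C^*$ or $\beta$, because all proper faces of $\beta$ belong to $\mathcal C^*$. If it is $\beta$, then the carrier of $y$ is $\sigma*a$ or $\sigma*(-a)$, and has the same direction space as $\beta$. Either way, $L_yM$ is the direction space of the carrier of $y$.

Now let $G\not\subseteq\sigma$ be a face. The claim holds throughout a neighborhood of any point of $\operatorname{relint}G$. By Lemma 2.1, the block cones at $G$ form a coarsening of $\mathcal C^*_G$, so $E$ is valid at $G$.

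At $\sigma$, the cones of the blocks $\beta*\tau$ contain $\ell$. But there is a maximal simplex $\rho\in\Delta$ not contained in $A$, and $\sigma*\rho$ is a block whose cone at $\sigma$ is pointed. By Lemmas 2.1 and 2.2, $E$ is invalid at $\sigma$. ∎

*Proof of Theorem 3(b).* Every complex with support $X$ is pure of dimension $d$. By Theorem 1 and part (a), the ridge property suffices for all finite complexes with support $X$ if and only if the following holds.

> **(N)** No finite complex with support $X$ has a hinge at a face of dimension at most $d-3$.

Suppose (i) fails, and choose $F$ of maximal dimension with $\Gamma_F$ disconnected. Then $1\le\dim F\le d-2$, and $X_F\setminus\{0\}$ is disconnected by Lemma 2.3(b). Subdivide $\mathcal C$ by a hyperplane $H$ that meets $\operatorname{relint}F$ and does not contain $F$. Put $F'=F\cap H$ and $\ell=\operatorname{lin}F/\operatorname{lin}F'$. Then $X_{F'}\setminus\ell$ is the preimage of $X_F\setminus\{0\}$. So $(F',\ell)$ is a hinge, and (N) fails.

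Now assume (i). Let $x$ be a vertex of $\mathcal C$. For each component $K$ of $\Gamma_x$, put $Y_K=\bigcup_{P\in K}T_xP$. By Lemma 2.3, the components of $T_xX\setminus\ell$ are the sets $Y_K\setminus\ell$, for every line $\ell$. Hence $x$ carries a hinge exactly when (ii) fails at $x$. In particular, (N) implies (ii).

Finally, assume (i) and (ii). Suppose $(F',\ell)$ is a hinge of some finite complex with support $X$, with $\dim F'\le d-3$. The preimage $S\subseteq\mathbb R^n$ of $\ell$ has dimension at most $d-2$, and $T_xX\setminus S$ is disconnected for every $x\in\operatorname{relint}F'$. By (i) and Lemma 2.3(a), every such $x$ is a vertex of $\mathcal C$. So $F'$ is a vertex of $\mathcal C$ that carries a hinge, contradicting (ii). ∎

## 6. Coarsest structures

We use the following observation.

> $(\ast\ast)$ If an $\ell$-invariant cone $Y$ coincides with a linear subspace $\Pi\supseteq\ell$ near some point $v\in\ell$, then $Y=\Pi$.

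Indeed, translating by $-v$ shows that the two cones coincide near the origin.

**Lemma 6.1.** *Let $W\supseteq F$ be a wall transverse to $\ell$. If $W_F$ meets an $\ell$-invariant open subset of $X_F$, then $W$ is flat.*

*Proof.* The open subset contains a point of $\operatorname{relint}W_F$, and the tangent cone of $X_F$ there is $\ell$-invariant. So $X_W$ is invariant under the image $\bar\ell$ of $\ell$, which is a line by transversality.

Let $P$ be a cell with facet $W$. Then $P_W$ is a ray and a maximal cone of $\mathcal C_W$. By $(\ast)$ it spans $\bar\ell$, and by $(\ast\ast)$ we get $X_W=\bar\ell$. ∎

*Proof of Theorem 4.* Let $E$ be the set of all flat walls of $\mathcal C$.

**Step 1: $X$ has a coarsest structure if and only if $E$ is erased by a coarsening.**

Let $\mathcal K$ be a coarsest structure, let $W\in E$, and let $x\in\operatorname{relint}W$. For a small cube $Q$ centered at $x$, the set $X\cap Q$ is a polytope. By Lemma 5.1 it is a face of some finite complex with support $X$, so it lies in a cell of $\mathcal K$. That cell meets the relative interiors of both cells of $\mathcal C$ at $W$, and hence contains both. So $\mathcal K$ erases $W$.

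Conversely, let $\mathcal K$ be a coarsening that erases $E$. Let $P$ be a cell of any finite complex $\mathcal D$ with support $X$. Suppose a point $x\in\operatorname{relint}P$ lies on the relative boundary of a cell of $\mathcal K$. By Lemma 3.2, $x$ lies on a wall $W\notin E$ of $\mathcal C$. But $X$ is an affine space near $x$, so $X_W$ is a linear space. Since $\mathcal C_W$ has a ray as a maximal cone, $X_W$ is a line. Thus $W$ is flat, a contradiction.

So the connected set $\operatorname{relint}P$ is covered by the relative interiors of the cells of $\mathcal K$, which are disjoint and open in $X$. Hence $P$ lies in one cell of $\mathcal K$.

Now let $x\in G\in\mathcal K$. The carrier of $x$ in $\mathcal D$ lies in some cell $M$ of $\mathcal K$, and therefore in the face $G\cap M$ of $M$. So $G$ is a union of faces of $\mathcal D$, and $\mathcal K$ coarsens $\mathcal D$.

**Step 2: $E$ satisfies (H) if and only if $X_F$ is $\ell$-invariant at every hinge.**

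By Lemma 6.1 applied to a leaf, the hypothesis of (H) always holds. If $X_F$ is invariant, then Lemma 6.1 applied to $X_F$ shows that every transverse wall lies in $E$.

**Step 3: this invariance also implies (R).**

Suppose a path component of $E_F$, lying in a plane $\Pi$, has angle greater than $\pi$. Let $S$ be the open sector that it sweeps out. Since the walls of the path are flat, $X_F$ coincides with $\Pi$ near each point of $S$.

Choose a closed half-plane $H\subseteq\Pi$, with boundary line $\ell$ through $0$, such that $H\setminus\{0\}\subseteq S$. Then $H\setminus\ell$ is a proper, open and closed subset of $X_F\setminus\ell$. So $(F,\ell)$ is a hinge, and $X_F$ is $\ell$-invariant. By $(\ast\ast)$, $X_F=\Pi$. Then every wall containing $F$ is flat and the component is a cycle, a contradiction.

The theorem now follows from Theorem 1. ∎

## 7. The Hodge index theorem and coarsest structures

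**Proposition 7.1.** *Let $Y$ have the Hodge index property, and let $\ell$ be a line through the origin. If $Y\setminus\ell$ has an $\ell$-invariant component, then $Y$ is $\ell$-invariant.*

The proof takes positive parts of kernel vectors, a device familiar from van der Holst's work on the Colin de Verdière invariant [6].

*Proof.* Let $\Lambda$ be an invariant component. It is a union of open half-planes bounded by $\ell$. The support of a two-dimensional fan contains only finitely many of these, so by connectedness $\Lambda$ is a single half-plane. In particular $\ell\subseteq Y$.

We may assume that both rays of $\ell$ are rays of the fan. Indeed, to insert a ray $u_0=su_1+tu_2$ with $s,t>0$ into a cone, replace the quadratic form $z^{\mathsf T}Bz$ by
$$z^{\mathsf T}Bz-\frac{b_{12}}{st}\,(z_0-sz_1-tz_2)^2 .$$
The new matrix has entries $b'_{12}=0$, $b'_{01}=b_{12}/t$ and $b'_{02}=b_{12}/s$. Its kernel contains $(\lambda(u_i))_i$ for every linear functional $\lambda$, and it has no additional positive eigenvalue. So (B1)–(B3) persist.

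Now $\overline\Lambda$ is a union of cones of the fan, and every cone meeting $\Lambda$ lies in $\overline\Lambda$. Let $h$ be a linear functional that vanishes on $\ell$ and is positive on $\Lambda$. Define $f_i=h(u_i)$ if $u_i\in\Lambda$, and $f_i=0$ otherwise. Then:

- $(Bf)_i=h\bigl(\sum_jb_{ij}u_j\bigr)=0$ if $u_i\in\Lambda$;
- $(Bf)_i=0$ if $u_i\notin\overline\Lambda$, since $u_i$ has no neighbor in $\Lambda$;
- $(Bf)_i>0$ if $u_i\in\ell$, since $u_i$ has a neighbor in $\Lambda$.

Thus $f^{\mathsf T}Bf=0$ and $Bf\neq0$.

Let $g$ be any vector with $g_i=0$ whenever $u_i\in\ell$. Then $g^{\mathsf T}Bf=0$, and we claim that
$$g^{\mathsf T}Bg\le0.\tag{4}$$
Suppose not. Choose $e$ with $e^{\mathsf T}Bf>0$. After subtracting a multiple of $g$, we may assume $e^{\mathsf T}Bg=0$. For small $\varepsilon>0$, the vectors $g$ and $f+\varepsilon e$ are then $B$-orthogonal and both have positive square. This contradicts (B3).

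Let $\lambda$ be a linear functional vanishing on $\ell$, and put
$$g_i=\max(\lambda(u_i),0),\qquad g_i'=\max(-\lambda(u_i),0).$$
By (B2), $Bg=Bg'$. Since $g_ig_i'=0$, inequality (4) gives
$$0\ \ge\ g^{\mathsf T}Bg=g^{\mathsf T}Bg'=\sum_{i\neq j}b_{ij}\,g_i\,g_j' .$$
Every term on the right is nonnegative, so all terms vanish. Hence no such $\lambda$ takes opposite signs on the two generators of a cone. It follows that every two-dimensional cone lies in a closed half-plane bounded by $\ell$.

Let $H$ be an open half-plane bounded by $\ell$ that meets $Y$. Every cone meeting $H$ lies in $\overline H$. If $u_i\in H$, then purity, (B1) and (B2) force a two-dimensional cone on each side of $u_i$. So $Y\cap H$ is open as well as closed in $H$, and $H\subseteq Y$. Thus $Y$ is the union of $\ell$ and half-planes bounded by $\ell$. ∎

*Proof of Theorem 5.* As in the proof of Corollary 2, hinges occur only at ridges. Apply Proposition 7.1 and Theorem 4. ∎

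*Proof of Corollary 6(a).* A Lorentzian fan is pure, simplicial and balanced with positive weights. By the characterization theorem of Ross [12], it has the following two properties.

First, $X_F\setminus\{0\}$ is connected whenever $F$ has codimension at least two. By Lemma 2.3(b) and downward induction, every $\Gamma_F$ is therefore connected.

Second, on each two-dimensional star, the matrix $b_{ij}=\deg(D_iD_j)$ of the ray divisors has exactly one positive eigenvalue. Its nonzero off-diagonal entries are the weights, which gives (B1). The linear relations among the $D_j$ give (B2). So Theorem 5 applies. ∎

For parts (b) and (c) we use the following standard facts, over algebraically closed fields.

- **(T1)** The tropicalization of an irreducible $e$-dimensional variety is pure of dimension $e$ and connected through codimension one ([3], [9, Theorem 3.3.5]).
- **(T2)** $\operatorname{trop}(\operatorname{in}_wZ)=T_w\operatorname{trop}Z$ [9, Lemma 3.3.6].
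- **(T3)** Under a homomorphism of tori, the tropicalization of the closure of the image is the image of the tropicalization [9, Corollary 3.2.13].
- **(T4)** Let $S$ be irreducible over a trivially valued field, and let $\Sigma$ be a pointed rational fan with support $\operatorname{trop}S$. The closure $\overline S$ in the toric variety of $\Sigma$ is complete, and it meets each orbit $O_\sigma$ in a nonempty set of dimension $\dim S-\dim\sigma$ [9, Proposition 6.4.7].

The next lemma is known (compare [1]). We include its short proof.

**Lemma 7.2.** *The tropicalization of an irreducible surface $S$ over a trivially valued algebraically closed field has the Hodge index property.*

*Proof.* Take $\Sigma$ in (T4) to be unimodular, with primitive ray generators $u_i$ and toric divisors $D_i$. Put $b_{ij}=(D_i\cdot D_j\cdot\overline S)$.

For $i\ne j$, the set $D_i\cap D_j\cap\overline S$ is finite and nonempty if $u_i,u_j$ span a cone, and is empty otherwise. This gives (B1). The divisor $\sum_j\langle m,u_j\rangle D_j$ is principal for every character $m$, which gives (B2). Finally, $B$ is the intersection matrix of the pullbacks of the $D_i$ to a smooth projective resolution of $\overline S$. The Hodge index theorem gives (B3). ∎

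By (T1) and Lemma 7.2, Theorem 5 applies to a finite pure complex whenever each $X_F$ of dimension at least two is the tropicalization of an irreducible variety over a trivially valued algebraically closed field.

*Proof of Corollary 6(b).* Let $F$ and $w$ be as in the statement. Project $\operatorname{in}_wZ$ along the subtorus corresponding to $\operatorname{lin}F$. The closure of the image is irreducible, and by (T2) and (T3) its tropicalization is $X_F$.

For a surface with trivial valuation, take $\mathcal C$ to be a pointed fan. The only face to check is the origin, where $\operatorname{in}_0Z=Z$. ∎

A *schön compactification* of a subvariety $Z$ of a torus $T$ is a complete closure $\overline Z$ in a toric variety $\mathbb P_\Sigma$ such that the multiplication map $T\times\overline Z\to\mathbb P_\Sigma$ is smooth and surjective. Its *strata* are the sets $\overline Z\cap O_\sigma$. The variety $Z$ is *schön* if it has such a compactification, and *hübsch* if one of them is the log canonical compactification.

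We use three facts from Luxton and Qu [8], who build on [4].

- In a schön compactification, $\Sigma$ has support $X=\operatorname{trop}Z$, and the stratum of $\sigma$ is smooth with tropicalization $X_\sigma$ [8, §2.2].
- If $\operatorname{trop}Z$ is invariant under a rational subspace, then $Z$ is preserved by the corresponding subtorus [8, Lemma 4.1].
- A schön variety is hübsch if and only if its tropicalization has a coarsest fan structure in which no star is invariant under a nonzero translation [8, Theorem 1.3].

*Proof of Corollary 6(c).* Smooth connected strata are irreducible, so $X$ has a coarsest structure $\mathcal K$. Its faces are unions of cones of $\Sigma$, so they are rational cones. Their common lineality space is zero, because $Z$ is preserved by no nontrivial subtorus. Thus $\mathcal K$ is a pointed rational fan.

By Theorem 4 applied to $\mathcal K$, this fan has no flat walls. Suppose $X_G$ is $\ell$-invariant for some $G\in\mathcal K$. By Lemma 6.1, no wall containing $G$ is transverse to $\ell$. For a cell $P\supseteq G$, the line $\ell$ then lies in the span of $P_G$ and of each of its facets. So the pointed cone $P_G$ is $\ell$-invariant, which is impossible. Hence $Z$ is hübsch. ∎

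**Example 7.3.** Condition (B3) cannot be dropped from Theorem 5, even when the balancing at each wall is unique up to scale. We use a construction of Babaee and Huh [1]. Let $e_1,\dots,e_4$ be the standard basis of $\mathbb R^4$, and let $f_1,\dots,f_4$ be the rows of
$$(m_{ij})=\begin{pmatrix}0&1&1&1\\1&0&-1&1\\1&1&0&-1\\1&-1&1&0\end{pmatrix}.$$
If $m_{ij}=1$, take the cone spanned by $f_i$ and $e_j$. If $m_{ij}=-1$, take the complementary sector in the same plane, subdivided at $-f_i$ and $-e_j$.

All $2\times2$ minors of the matrix are nonzero, so two of these twelve planes meet only at the origin or along the line of a shared generator. The negative entries lie in distinct rows and columns. Hence the cones form a fan. Its link is a subdivided cube graph, and so is connected.

The identities $\sum_jm_{ij}e_j=f_i$ and $\sum_im_{ij}f_i=3e_j$ show that the fan is balanced with all weights equal to one. At each ray there are either two coplanar cones or three non-coplanar ones, so the local balancing is unique up to scale.

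Each complementary sector is a path component of the graph of all flat walls, and its angle exceeds $\pi$. So (R) fails. By Theorem 1 and Step 1 of the proof of Theorem 4, the support has no coarsest structure.
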